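\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Separating linear bijections of $C(X)$]
{Separating linear bijections of $C(X)$\\ need not be biseparating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear map $\phi:C(X)\to C(Y)$ is separating if it preserves zero
products. We answer in the negative the question, going back to Araujo,
Beckenstein and Narici, whether the inverse of a separating linear
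bijection must be separating. For complex scalars we give a
counterexample in which $X$ is a Tychonoff cube and $Y$ is discrete. For
real scalars we give one in which $X$ is a power of the line. We also
show that for real scalars the answer is affirmative, for every $Y$, as
soon as $X$ is compact or, more generally, \v Cech-complete.
\end{abstract}
\maketitle

The theory of linear preservers on function algebras asks how much
structure a linear bijection $\phi:C(X)\to C(Y)$ has to respect in order
to be of the form
\begin{equation}\label{E:form}
\phi(f)=\tau\cdot f\circ\varphi \qquad (f\in C(X)),
\end{equation}
where $\tau\in C(Y)$ has no zeros and $\varphi:Y\to X$ is a
homeomorphism. Here and below, all spaces are Tychonoff and $C(X)$ is
the algebra of all continuous scalar functions on $X$. We write
$C(X,\R)$ or $C(X,\C)$ when the scalars matter.

Gy\H ory and Moln\'ar \cite{GM} single out two main problems of this
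kind. The first concerns maps which preserve a norm, the model being the
Banach--Stone theorem. They solved it for the diameter of the range on
first countable compact spaces, where \eqref{E:form} holds modulo
constant functions. First countability was later removed in \cite{Cab}
and \cite{GU}. The second problem, which is our subject, concerns
\emph{separating} maps, that is, linear maps for which $fg=0$ implies
$\phi(f)\phi(g)=0$. A bijection is \emph{biseparating} if both it and its
inverse are separating.

Jarosz \cite{Jar} proved that if both $X$ and $Y$ are compact, then every
separating linear bijection has the form \eqref{E:form}. See \cite{FH}
and \cite{JW} for functions vanishing at infinity. Araujo, Beckenstein
and Narici \cite{ABN1} obtained \eqref{E:form} for all realcompact $X$
and $Y$, provided that $\phi$ is biseparating. Realcompactness is no
restriction, since $C(X)$ does not change when $X$ is replaced by its
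realcompactification. Their work thus left the following question.

\smallskip
\emph{Is every separating linear bijection $\phi:C(X)\to C(Y)$
biseparating?}
\smallskip

Affirmative answers under additional hypotheses on the spaces can be
found in \cite{ABN2}, \cite{AK2} and \cite{LLW}. The analogous question
has an affirmative answer for Banach lattices, by Huijsmans and de Pagter
\cite{HP} and Koldunov \cite{Kol}. It has a negative answer for general
vector lattices, by Abramovich and Kitover \cite{AK1}, \cite{AK2}, but
their examples are not maps between two spaces of the type $C(X)$. To our
knowledge the question above has remained open.

We show that the answer is negative over both fields. No axioms beyond
ZFC are used. Let $\cc$ denote the cardinality of the continuum, and
recall that a \emph{$P$-space} is a space in which every $G_\delta$ set
is open.

\begin{theorem}\label{T:complex}
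Let $X=[0,1]^{2^{\cc}}$ and let $Y$ be the discrete space of cardinality
$\cc$. There is a separating linear bijection $\phi:C(X,\C)\to C(Y,\C)$
with $\phi(1)=1$ whose inverse is not separating.
\end{theorem}

\begin{theorem}\label{T:real}
Let $\kappa=2^{2^{\cc}}$, $\lambda=2^\kappa$ and $X=\R^\lambda$. There are
a realcompact $P$-space $Y$ and a separating linear bijection
$\phi:C(X,\R)\to C(Y,\R)$ with $\phi(1)=1$ whose inverse is not
separating.
\end{theorem}

The space $X$ in Theorem~\ref{T:real} cannot be taken compact. For real
scalars the theorem of Jarosz holds with no hypothesis on $Y$ and with
much less than compactness of $X$. The next result covers, among others,
all locally compact and all completely metrizable spaces $X$. Some
special cases of it are contained in the works quoted above.

\begin{theorem}\label{T:pos}
Suppose that $X$ is pseudocompact, or has a dense \v Cech-complete
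subspace, or has a dense metrizable Baire subspace. Let $Y$ be arbitrary
and let $\phi:C(X,\R)\to C(Y,\R)$ be a separating linear bijection. Then
$\phi(1)$ has no zeros and $f\mapsto\phi(f)/\phi(1)$ is an algebra
isomorphism. In particular, $\phi$ is biseparating, and it has the form
\eqref{E:form} if $X$ and $Y$ are realcompact.
\end{theorem}

\begin{remark}
In Theorems \ref{T:complex} and \ref{T:real} both spaces are realcompact,
$X$ is connected and $Y$ is zero-dimensional. So the existence of a
separating linear bijection does not even force the spaces to be
homeomorphic. By Theorems \ref{T:complex} and \ref{T:pos}, the answer for
one and the same compact space $X$ can depend on the scalar field.

Automatic continuity fails as well. If the map in
Theorem~\ref{T:complex} were continuous from the norm topology to the
topology of pointwise convergence, then $\C^{\mathbb N}$ would be a
continuous linear image of a Banach space, and hence normable by the open
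mapping theorem.

There are also examples with equal domain and range. Let $Z$ be the
topological sum of spaces $Z_n$ $(n\in\mathbb Z)$, where $Z_n=X$ for
$n\le0$ and $Z_n=Y$ for $n>0$. Shift $C(Z)=\prod_n C(Z_n)$ by one place,
applying $\phi$ between the places $0$ and $1$. This is a separating
linear bijection of $C(Z)$ which is not biseparating.
\end{remark}

The use of Hamel type constructions to produce such bijections goes back
to \cite{AK1}. The difficulty here is to make the domain and the range
consist of \emph{all} continuous functions. We define $\phi$ one
coordinate of $X$ at a time, and use each new coordinate function to hit
a function which is still missing from the range. Only functions glued
together from finitely many earlier ones can spoil injectivity. Distinct
complex affine functions cannot be glued continuously on a disc, whereas
real ones can be glued on an interval. This accounts for the difference
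between the two fields.

We fix some notation. Put $Z(f)=\{f=0\}$ and $\coz f=\{f\ne0\}$. An
ordinal is identified with the set of smaller ordinals. In the first two
proofs $X=K^\lambda$, where $K$ is the closed unit disc or the real line,
and $t_\alpha$ $(\alpha<\lambda)$ are the coordinate functions. For
$f\in C(X)$ let $J(f)$ be the set of those $\alpha$ for which $f$
separates two points differing only in the coordinate $\alpha$. A
continuous function on a product of separable metric spaces depends on
countably many coordinates \cite[2.7.12]{Eng}, so $J(f)$ is countable. By
continuity, $f$ depends only on the coordinates in $J(f)$. For
$a\subseteq\lambda$ let
\[
A_a=\{f\in C(X)\,:\,J(f)\subseteq a\}.
\]
Thus $A_0$ consists of the constants. Since $\lambda$ will have
uncountable cofinality, $C(X)=\bigcup_{\alpha<\lambda}A_\alpha$. Note that
the set $\{t_\alpha=e\}$ is closed and nowhere dense whenever $e\in C(X)$
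and $\alpha\notin J(e)$.

For an ultrafilter $\cU$ of an algebra of subsets of $X$ containing the
zero sets, put
\[
P(\cU)=\{f\in C(X)\,:\,Z(f)\in\cU\}.
\]
This is a linear subspace which contains $f$ or $g$ whenever $fg=0$. All
our extensions rest on the following piece of linear algebra.

\begin{lemma}
Let $P$ and $E\subseteq F$ be subspaces of a vector space, and let
$L:E\to W$ be a linear map vanishing on $E\cap P$. Then $L$ extends to a
linear map $F\to W$ vanishing on $F\cap P$. Its value at one given vector
of $F\setminus(E+P)$ can be prescribed.
\end{lemma}

Indeed, put $L(e+p)=L(e)$ on $E+P$, extend to $F+P$ by means of a basis,
and restrict to $F$.

\begin{proof}[Proof of Theorem~\ref{T:complex}]
Let $\lambda=2^{\cc}$ and let $K\subseteq\C$ be the closed unit disc. We
may take $X=K^\lambda$, as this space is homeomorphic to
$[0,1]^\lambda$. For $0<\alpha<\lambda$ define a subspace $B_\alpha$ of
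$A_\alpha$ by
\[
B_{\beta+1}=A_\beta+\C t_\beta,\qquad
B_\alpha=\bigcup_{\beta<\alpha}A_\beta\quad\text{if $\alpha$ is a limit
ordinal.}
\]
Let $\Phi$ be the set of nonempty finite subsets of $K$. For
$s:\lambda\to\Phi$ let $m_s$ be the product of the uniform probability
measures on the sets $s(\alpha)$. Zero sets depend on countably many
coordinates, so they are $m_s$-measurable.

\begin{step}\label{S:EK}
There is a set $\cM\subseteq\Phi^\lambda$ of cardinality $\cc$ such that
every map from a countable subset of $\lambda$ into $\Phi$ extends to a
member of $\cM$.
\end{step}

This is a case of the Engelking--Kar\l owicz theorem \cite{EK}, and we
recall the argument. Replace the index set $\lambda$ by the power set of
$\R$. Let $\cM$ consist of the maps $S\mapsto u(S\cap Q)$, where
$Q\subseteq\R$ is countable and $u$ is a map from the power set of $Q$ to
$\Phi$ which equals $\{0\}$ at all but countably many arguments. There
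are $\cc$ such maps. They suffice because countably many distinct subsets
of $\R$ have distinct traces on a suitable countable set $Q$.

\begin{step}\label{S:meas}
For every $0<\alpha<\lambda$ and $f\in A_\alpha\setminus B_\alpha$ there
is a sequence $(s_n)$ in $\cM$ such that $m_{s_n}(\{f=e\})\to0$ for every
$e\in B_\alpha$.
\end{step}

We prescribe $s_n$ on $J(f)$ only and extend it by Step~\ref{S:EK}. For
$x\in X$ and $\beta<\lambda$, the \emph{$\beta$-disc through $x$} is the
copy of $K$ obtained by varying the coordinate $\beta$ of $x$. A
continuous function which is not constant on this disc takes infinitely
many values on it.

Suppose first that $\alpha$ is a limit ordinal. Then the countable set
$J(f)$ is cofinal in $\alpha$, so we can choose $\beta_n\in J(f)$
increasing to $\alpha$. Choose $x_n\in X$ and an $n$-element set
$s_n(\beta_n)$ on which the restriction of $f$ to the $\beta_n$-disc
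through $x_n$ is injective. Put $s_n(\delta)=\{t_\delta(x_n)\}$ for the
other $\delta\in J(f)$. If $e\in B_\alpha$, then $\beta_n\notin J(e)$ for
large $n$. Integrating first in the coordinate $\beta_n$, we get
$m_{s_n}(\{f=e\})\le1/n$ for such $n$.

Now let $\alpha=\beta+1$. Suppose that the restriction $h$ of $f$ to the
$\beta$-disc through some point $x$ is not complex affine. Then the graph
of $h$ is not covered by the graphs of finitely many distinct complex
affine functions. For otherwise, remove from $K$ the finitely many points
at which two of these functions agree. What remains is dense and
connected, and it is partitioned into the relatively closed sets on which
$h$ agrees with one of them. So $h$ would be affine. We can therefore
choose inductively distinct points $z_1,z_2,\dots$ of $K$ such that no
affine function agrees with $h$ at three of them. Put
$s_n(\beta)=\{z_1,\dots,z_n\}$, and $s_n(\delta)=\{t_\delta(x)\}$ for the
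other $\delta\in J(f)$. Every $e\in B_\alpha$ is affine on every
$\beta$-disc, whence $m_{s_n}(\{f=e\})\le2/n$.

In the remaining case $f=f_0+f_1t_\beta$ with $f_0,f_1\in A_\beta$. The
function $f_1$ is not constant, and $J(f_1)\subseteq J(f)$. Choose
$\beta'\in J(f_1)$, a point $x$, and $n$-element sets $s_n(\beta')$ on
which the restriction of $f_1$ to the $\beta'$-disc through $x$ is
injective. Let $s_n(\beta)$ be any $n$-element set, and let
$s_n(\delta)=\{t_\delta(x)\}$ for the other $\delta\in J(f)$. Consider
$e=e_0+ct_\beta\in B_\alpha$. The set $\{f_1=c\}$ has measure at most
$1/n$. Outside this set, the equation $f=e$ has at most one solution on
each $\beta$-disc. Again $m_{s_n}(\{f=e\})\le2/n$.

\begin{step}\label{S:ultra}
There are ultrafilters $\cU_\gamma$ $(\gamma\in\Gamma)$ on $X$, with
$|\Gamma|=\cc$, which contain no closed nowhere dense set and for which
the spaces $P_\gamma=P(\cU_\gamma)$ satisfy
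\[
A_\alpha\cap\bigcap_{\gamma\in\Gamma}(B_\alpha+P_\gamma)=B_\alpha
\qquad(0<\alpha<\lambda).
\]
\end{step}

Let $\Gamma$ be the set of all sequences in $\cM$, and fix
$\gamma=(s_n)$. The zero sets $Z$ with $m_{s_n}(Z)\to0$ form a family
which is closed under finite unions and does not contain $X$. The
complement of such a set is nonempty and open, so it is not covered by
finitely many closed nowhere dense sets. Hence some ultrafilter
$\cU_\gamma$ contains none of these zero sets and no closed nowhere dense
set. If $f\in A_\alpha\setminus B_\alpha$ and $\gamma$ is the sequence
given by Step~\ref{S:meas}, then $f\notin B_\alpha+P_\gamma$.

\begin{step}\label{S:build}
Let $W$ be the vector space of all functions $\R\to\C$. There is a linear
bijection $\phi=(\phi_\gamma)_{\gamma\in\Gamma}:C(X)\to W^\Gamma$ such that
$\phi_\gamma(1)=1$ and $\phi_\gamma$ vanishes on $P_\gamma$ for every
$\gamma$.
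\end{step}

The sets $W$, $W^\Gamma$ and $C(X)$ have cardinality $\lambda$. Since
$\lambda>\cc$, we have $\dim W=\lambda$. Write $W$ as an algebraic direct
sum of subspaces $W_\xi$ $(\xi<\lambda)$, each of dimension $\lambda$, and
enumerate $W^\Gamma$ as $(g_\beta)_{\beta<\lambda}$.

We define $\phi$ on $A_\alpha$ by recursion on $\alpha$, keeping it
injective and keeping $\phi_\gamma$ zero on $A_\alpha\cap P_\gamma$. Call
a summand $W_\xi$ \emph{used} if some value $\phi_\gamma(f)$ defined so
far has a nonzero component in it. Each stage will use at most $\cc$ new
summands, so unused summands are available at every stage
$\alpha<\lambda$. On $A_0$ the map is determined by $\phi_\gamma(1)=1$.

At a stage $\alpha>0$ we first define $\phi$ on $B_\alpha$. If $\alpha$ is
a limit ordinal, this has already been done. If $\alpha=\beta+1$, put
$\phi(t_\beta)=g_\beta$ in case $g_\beta\notin\phi(A_\beta)$. Otherwise let
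$\phi(t_\beta)$ be any vector outside $\phi(A_\beta)$; one exists because
there are unused summands. Since $|\Gamma|=\cc$, this uses at most $\cc$
new summands. The resulting map is injective on $B_\alpha$. For
$e\in A_\beta$ and $c\neq0$ the set $Z(e+ct_\beta)$ is nowhere dense.
Hence $B_\alpha\cap P_\gamma=A_\beta\cap P_\gamma$, and $\phi_\gamma$
vanishes on this space.

Let $W'$ be the sum of the summands used so far, and let $W_\xi$ be an
unused one. By the Lemma, $\phi_\gamma$ extends from $B_\alpha$ to a linear
map $L_\gamma:A_\alpha\to W'$ vanishing on $A_\alpha\cap P_\gamma$. Since
$\dim A_\alpha\le\lambda$, there is a linear map
$N_\gamma:A_\alpha\to W_\xi$ whose kernel is exactly
$A_\alpha\cap(B_\alpha+P_\gamma)$. Put $\phi_\gamma=L_\gamma+N_\gamma$ on
$A_\alpha$. This extends the earlier definition and vanishes on
$A_\alpha\cap P_\gamma$. If $f\in A_\alpha$ and $\phi(f)=0$, then
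$N_\gamma(f)=0$ for all $\gamma$. By Step~\ref{S:ultra} we get
$f\in B_\alpha$, and so $f=0$. This completes the recursion. The map
$\phi$ is onto because $g_\beta\in\phi(A_{\beta+1})$ for every $\beta$.

\smallskip
To finish the proof, identify $W^\Gamma$ with $C(Y)$, where
$Y=\Gamma\times\R$ carries the discrete topology. If $fg=0$, then for each
$\gamma$ one of $\phi_\gamma(f)$, $\phi_\gamma(g)$ is zero. Thus $\phi$ is
separating. The function $\phi(1)=1$ is a sum of two nonzero functions
with product zero. The function $1\in C(X)$ is not such a sum, since $X$
is connected. So $\phi^{-1}$ is not separating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:real}]
Now the scalars are real, $\kappa=2^{2^{\cc}}$, $\lambda=2^\kappa$ and
$X=\R^\lambda$. We have $\kappa^{\aleph_0}=\kappa$ and
$\lambda^\kappa=\lambda$, and the cofinality of $\lambda$ exceeds
$\kappa$. This time $Y$ has to be constructed together with $\phi$.

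For $a\subseteq\lambda$ let $\Sigma_a$ be the algebra of all subsets of
$X$ which depend only on some countable set of coordinates contained in
$a$. Put $\Sigma=\Sigma_\lambda$. Let $\Omega_a$ be the set of pairs
$y=(\cU_y,\mu_y)$, where $\cU_y$ is an ultrafilter of $\Sigma_a$ and
$\mu_y:A_a\to\R$ is a linear functional such that
\[
\mu_y(1)=1,\qquad \mu_y(f)=0\quad\text{whenever } Z(f)\in\cU_y .
\]
For $b\subseteq a$, restricting both entries gives an element $y|b$ of
$\Omega_b$. If $b$ is countable, then $|\Sigma_b|\le2^{\cc}$ and
$|A_b|\le\cc$, so $|\Omega_b|\le\kappa$.

A \emph{rule} is a set $R$ of at most $\kappa$ triples $(b,p,r)$, where
$b\subseteq\lambda$ is countable, $p\in\Omega_b$ and $r\in\R$. Let
$\supp R$ be the union of the sets $b$ occurring in $R$. There are
$\lambda$ rules. List them as $(R_\alpha)_{\alpha<\lambda}$ so that each
occurs cofinally often. We say that $y\in\Omega_a$ \emph{obeys}
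$\beta\in a$ if
\[
(b,\,y|b,\,\mu_y(t_\beta))\in R_\beta\quad\text{for some countable }
b\subseteq a .
\]
By recursion on $\alpha$ we define sets $Y_\alpha$ $(\alpha\le\lambda)$
and declare certain ordinals to be active. Put
\[
Y_\alpha=\{y\in\Omega_\alpha\,:\,y\text{ obeys every active }
\beta<\alpha\}.
\]
An ordinal $\alpha<\lambda$ is \emph{active} if the following two
conditions hold.
\begin{itemize}
\item[(a)] We have $\supp R_\alpha\subseteq\alpha$, and for every
$y\in Y_\alpha$ there is exactly one number $r=g_\alpha(y)$ such that
$(b,y|b,r)\in R_\alpha$ for some $b$.
\item[(b)] There is no $e\in A_\alpha$ with $g_\alpha(y)=\mu_y(e)$ for all
$y\in Y_\alpha$.
\end{itemize}
Let $Y=Y_\lambda$. For $y\in Y$ we have $y|\alpha\in Y_\alpha$ for all
$\alpha$, and
\begin{equation}\label{E:obey}
\mu_y(t_\alpha)=g_\alpha(y|\alpha)\qquad(\alpha\text{ active}).
\end{equation}
Give $Y$ the topology with the basic open sets
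\[
N(y,c)=\{z\in Y\,:\,z|c=y|c\}\qquad(y\in Y,\ c\subseteq\lambda
\text{ countable}).
\]
These sets are also closed, and they separate points. A countable
intersection of neighbourhoods of a point is again a neighbourhood. So
$Y$ is a zero-dimensional Tychonoff $P$-space, and every $g\in C(Y)$ is
locally constant. Define
\[
\phi(f)(y)=\mu_y(f)\qquad(f\in C(X),\ y\in Y).
\]
The function $\phi(f)$ is constant on each $N(y,J(f))$. Hence $\phi$ is a
separating linear map from $C(X)$ to $C(Y)$ with $\phi(1)=1$. We have to
prove that it is bijective.

Call an ultrafilter of $\Sigma$ \emph{free off $a$} if it contains no set
$\{t_\alpha=e\}$ with $\alpha\notin a$, $e\in C(X)$ and
$\alpha\notin J(e)$.

\begin{step}\label{S:ext}
Suppose that $y\in\Omega_a$ obeys every active $\beta\in a$. Then there
are ultrafilters $\cU\supseteq\cU_y$ of $\Sigma$ which are free off $a$,
and for each of them there is $z\in Y$ with $\cU_z=\cU$ and $z|a=y$. In
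particular, every element of $Y_\alpha$ extends to an element of $Y$, and
$Y\ne\emptyset$.
\end{step}

Fix an ultrafilter $\cV$ on the set $X$ containing all neighbourhoods of
$0$ and all dense open sets. Let $[x,v]$ be the point which agrees with
$x$ on $a$ and with $v$ off $a$. For $S\in\Sigma$ put
\[
S^\flat=\bigl\{x\in X\,:\,\{v\,:\,[x,v]\in S\}\in\cV\bigr\}.
\]
Then $S\mapsto S^\flat$ is a Boolean homomorphism $\Sigma\to\Sigma_a$ which
is the identity on $\Sigma_a$. We record two of its properties for later
use:
\begin{equation}\label{E:flat}
\begin{gathered}
S\in\Sigma_c\ \Longrightarrow\ S^\flat\in\Sigma_{c\cap a},\\
S\text{ closed},\ x\in S^\flat\ \Longrightarrow\ [x,0]\in S.
\end{gathered}
\end{equation}
If $S=\{t_\alpha=e\}$ with $\alpha\notin a\cup J(e)$, then each set
$\{v:[x,v]\in S\}$ is closed and nowhere dense, so $S^\flat=\emptyset$.
Consequently,
\begin{equation}\label{E:prod}
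\{S\in\Sigma\,:\,S^\flat\in\cU_y\}
\end{equation}
is an ultrafilter which contains $\cU_y$ and is free off $a$.

Let $\cU$ be any ultrafilter with these two properties. Using the Lemma,
extend $\mu_y$ recursively to the spaces $A_{a\cup\alpha}$
$(\alpha\le\lambda)$, keeping it zero on the members of $P(\cU)$. When we
come to an active $\alpha\notin a$, the restriction to $\alpha$ of the
pair constructed so far belongs to $Y_\alpha$, by induction. Freeness
gives $t_\alpha\notin A_{a\cup\alpha}+P(\cU)$. So we can assign to
$t_\alpha$ the value required by \eqref{E:obey}. The final pair obeys
every active ordinal.

\begin{step}\label{S:pieces}
Suppose that $\phi$ is not injective. Let $\beta$ be the least ordinal for
which $A_\beta$ contains a function $f\ne0$ with $\phi(f)=0$. Then
$\beta=\alpha+1$ with $\alpha$ active, and there are
$e_1,\dots,e_n\in A_\alpha$ and $c_1,\dots,c_n\in\R$ such that
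\[
X=\bigcup_{i=1}^n\{f=e_i+c_it_\alpha\}.
\]
\end{step}

Clearly $0<\beta<\lambda$. Put $B=A_\alpha+\R t_\alpha$ if
$\beta=\alpha+1$ with $\alpha$ active, and
$B=\bigcup_{\alpha<\beta}A_\alpha$ in all other cases. Assume that $X$ is
not covered by finitely many of the closed sets $\{f=e\}$ $(e\in B)$. As
in Step~\ref{S:ultra}, some ultrafilter $\cU$ of $\Sigma$ contains none of
them and no closed nowhere dense set. It is free off $\emptyset$, so
Step~\ref{S:ext} gives $y\in Y$ with $\cU_y=\cU$.

Since $f\notin B+P(\cU)$, the Lemma provides a functional $\mu$ on
$A_\beta$ which agrees with $\mu_y$ on $B$, vanishes on
$A_\beta\cap P(\cU)$ and satisfies $\mu(f)=1$. The space $B$ contains
$A_\delta$ and $t_\delta$ for every active $\delta<\beta$. Therefore
$(\cU\cap\Sigma_\beta,\mu)\in Y_\beta$. Extending this pair to a point of
$Y$, we contradict $\phi(f)=0$.

So a finite cover exists. If the functions $e$ occurring in it all
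belonged to one $A_\alpha$ with $\alpha<\beta$, then $f$ would take
finitely many values on each of the connected sets obtained by fixing the
coordinates below $\alpha$. This would give $f\in A_\alpha$, contrary to
the choice of $\beta$. Hence $B$ is of the first kind.

\begin{step}\label{S:inj}
The map $\phi$ is injective.
\end{step}

Otherwise we are in the situation of Step~\ref{S:pieces}. Write $f(x,t)$
for the value of $f$ at the point obtained from $x$ by replacing its
coordinate $\alpha$ with $t$. As a function of $x$, this depends only on
coordinates below $\alpha$. We first prove the following assertion.

\smallskip
$(*)$ \emph{Let $y\in Y_\alpha$, $S_0\in\cU_y$, $e\in A_\alpha$ and
$c\in\R$. Suppose that for every $x\in S_0$ the equality
$f(x,t)=e(x)+ct$ holds on some nonempty open interval of values of $t$.
Then $\mu_y(e)+cg_\alpha(y)=0$.}
\smallskip

Given $S\in\cU_y$, pick $x\in S\cap S_0$ and consider the set of all
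points which agree with $x$ below $\alpha$. It is contained in $S$.
Relative to this set, $Z(f-e-ct_\alpha)$ has nonempty interior, while
every set $\{t_\delta=e'\}$ with $\delta\ge\alpha$ and $\delta\notin J(e')$
is closed and nowhere dense. It follows that some ultrafilter
$\cU\supseteq\cU_y$ is free off $\alpha$ and contains $Z(f-e-ct_\alpha)$.
Let $z\in Y$ be given by Step~\ref{S:ext}. By \eqref{E:obey},
\[
0=\mu_z(f)=\mu_z(e+ct_\alpha)=\mu_y(e)+cg_\alpha(y),
\]
which proves $(*)$.

Let $\rho\in A_\alpha$ be the maximum of $0$ and the functions
$|e_i-e_j|/|c_i-c_j|$ with $c_i\ne c_j$. For each $x$, the continuous
function $f(x,\cdot)$ is piecewise affine. Its pieces are among the
functions $e_i(x)+c_it$, and its break points lie in
$[-\rho(x),\rho(x)]$. Its slope on $[\rho(x),\infty)$ equals
$f(x,\rho(x)+1)-f(x,\rho(x))$. This is a continuous function of $x$ with
finitely many values, so it is a constant $c$. Thus
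\[
f(x,t)=e(x)+ct\qquad(t\ge\rho(x)),
\]
where $e(x)=f(x,\rho(x))-c\rho(x)$ defines an element of $A_\alpha$. By
$(*)$ we have $\mu_y(e)+cg_\alpha(y)=0$ for all $y\in Y_\alpha$. Condition
(b) forces $c=0$. Then $\phi(e)=0$, and $e=0$ by the minimality of
$\beta$. The same argument applies to $t\le-\rho(x)$. So $f(x,t)=0$
whenever $|t|\ge\rho(x)$.

Replacing $f$ by $-f$ if necessary, we may suppose that $f$ is positive
somewhere. Then
\[
F(x)=\max_{t\in\R}f(x,t)=\max_{|s|\le1}f(x,s\rho(x))
\]
defines a nonzero function $F\ge0$ in $A_\alpha$. Let $F(x)>0$, and
consider the smallest $t$ at which the maximum is attained. Immediately
to its left and to its right, $f(x,\cdot)$ agrees with $e_i(x)+c_it$ and
with $e_j(x)+c_jt$, respectively, where $c_i>0\ge c_j$. Eliminating $t$ at
the maximum point, we obtain
\begin{equation}\label{E:max}
(c_i-c_j)F(x)=c_ie_j(x)-c_je_i(x).
\end{equation}
Let $S_{ij}\in\Sigma_\alpha$ be the set of those $x$ for which this occurs
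with the pair $(i,j)$. The finitely many sets $Z(F)$ and $S_{ij}$ cover
$X$, so for each $y\in Y_\alpha$ one of them belongs to $\cU_y$. If it is
$Z(F)$, then $\mu_y(F)=0$. If it is $S_{ij}$, then \eqref{E:max} and $(*)$
give
\[
(c_i-c_j)\mu_y(F)=c_i\mu_y(e_j)-c_j\mu_y(e_i)
=-c_ic_jg_\alpha(y)+c_jc_ig_\alpha(y)=0 .
\]
Hence $\phi(F)=0$, contrary to the minimality of $\beta$.

\begin{step}\label{S:factor}
For every $g\in C(Y)$ there is a set $a\subseteq\lambda$ with
$|a|\le\kappa$ and with the following property: for each $y\in Y$, the
function $g$ is constant on $N(y,b)$ for some countable $b\subseteq a$.
\end{step}

We adapt the closing-off argument used for functions on product spaces.
For each $y\in Y$ choose a countable set $c(y)$ such that $g$ is constant
on $N(y,c(y))$. By enlarging it countably many times, we arrange that
$y|c(y)$ obeys every active $\beta\in c(y)$. Next, consider the triples
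$(b,p,r)$, with $b$ countable, for which some $y\in Y$ satisfies $y|b=p$
and $g(y)=r$. For each of them choose one such point $y_{b,p,r}$. Since
$\kappa^{\aleph_0}=\kappa$ and $|\Omega_b|\le\kappa$, an iteration of length
$\omega_1$ yields a set $a$ with $|a|\le\kappa$ such that
\[
\supp R_\beta\subseteq a\quad(\beta\in a),\qquad
c(y_{b,p,r})\subseteq a\quad(b\subseteq a).
\]
By the first inclusion, the restriction to $a$ of any point of $Y$ obeys
every active $\beta\in a$.

Fix $y\in Y$. By Step~\ref{S:ext}, extend $y|a$ to a point $y'\in Y$ whose
ultrafilter is given by \eqref{E:prod}. Put $c=c(y')$ and $b=c\cap a$. We
show that $g(z)=g(y')$ for every $z\in N(y,b)$.

Let $z'=y_{b,\,y|b,\,g(z)}$. Then
\[
z'|b=y'|b,\qquad g(z')=g(z),\qquad c(z')\subseteq a.
\]
The ultrafilter $\cU=\{S\in\Sigma:S^\flat\in\cU_{z'}\}$ is free off $a$
and agrees with $\cU_{z'}$ on $\Sigma_a$. By \eqref{E:flat}, it agrees
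with $\cU_{y'}$ on $\Sigma_c$. We claim that
\begin{equation}\label{E:amal}
\mu_{z'}(f_1)+\mu_{y'}(f_2)=0\quad\text{if }
f_1\in A_a,\ f_2\in A_c,\ f_1+f_2\in P(\cU).
\end{equation}
Define $f_3\in A_b$ by $f_3(x)=f_2([x,0])$. By \eqref{E:flat} we have
$Z(f_1+f_2)^\flat\subseteq Z(f_1+f_3)$. So $Z(f_1+f_3)$ belongs to
$\cU_{z'}$, and hence to $\cU$. It follows that $Z(f_2-f_3)$ belongs to
$\cU$, and hence to $\cU_{y'}$. Therefore
\[
\mu_{z'}(f_1)=-\mu_{z'}(f_3)=-\mu_{y'}(f_3)=-\mu_{y'}(f_2),
\]
as claimed.

By \eqref{E:amal}, the formula
$f_1+f_2\mapsto\mu_{z'}(f_1)+\mu_{y'}(f_2)$ gives a well defined
functional on $A_a+A_c$ which vanishes on the members of $P(\cU)$. Extend
it to $A_{a\cup c}$ by the Lemma. Together with $\cU\cap\Sigma_{a\cup c}$,
it forms an element of $\Omega_{a\cup c}$ which extends both $z'|a$ and
$y'|c$. This element obeys every active $\beta\in a\cup c$, so it extends
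to a point $w\in Y$ by Step~\ref{S:ext}. Now $w$ lies in both
$N(z',c(z'))$ and $N(y',c(y'))$. Thus $g(z)=g(z')=g(w)=g(y')$.

\smallskip
We can now prove that $\phi$ is onto. Let $g\in C(Y)$ and take $a$ from
Step~\ref{S:factor}. Let $R$ be the set of all triples $(b,y|b,g(y))$ such
that $y\in Y$, $b\subseteq a$ is countable and $g$ is constant on
$N(y,b)$. Then $R$ is a rule. Choose $\alpha<\lambda$ with
$a\subseteq\alpha$ and $R_\alpha=R$. Every element of $Y_\alpha$ extends
to $Y$, so condition (a) holds, and $g_\alpha(y|\alpha)=g(y)$ for all
$y\in Y$. If $\alpha$ is active, then $g=\phi(t_\alpha)$ by
\eqref{E:obey}. If it is not, then (b) fails, and $g=\phi(e)$ for some
$e\in A_\alpha$.

Thus $\phi$ is a bijection. In particular, the zero-dimensional space $Y$
has more than one point, and so it is disconnected. As in the proof of
Theorem~\ref{T:complex}, this shows that $\phi^{-1}$ is not separating.
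Finally, replace $Y$ by its realcompactification. This changes neither
the algebra $C(Y)$ nor the property of being a $P$-space, which is
equivalent to the von Neumann regularity of that algebra \cite[4J]{GJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
The hypothesis on $X$ enters only through the first step below, which is
a variant of the Banach--Mazur game (cf.\ \cite{Oxt}). We then combine it
with the gliding hump arguments used in \cite{Jar} and in the stability
lemma of automatic continuity theory (see \cite{Sin}).

\begin{step}\label{S:game}
Let $U_0\subseteq X$ be nonempty and open. Suppose that for every $n\ge1$
and every nonempty open $U\subseteq U_0$, a nonempty open set
$\sigma_n(U)\subseteq U$ is given. Then there are nonempty open sets
$U_n\subseteq U_0$ $(n\ge1)$ with $U_{n+1}\subseteq\sigma_n(U_n)$ such that
every $f\in C(X)$ is bounded on some $U_n$.
\end{step}

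For pseudocompact $X$ there is nothing to prove. A dense
\v Cech-complete subspace of $X$ is an intersection of dense open subsets
$G_n$ of $\beta X$. In this case choose the sets $U_n$ successively so
that the closure of $U_n$ in $\beta X$ lies in $G_n$. These closures
decrease to a compact subset of $X$. Every $f\in C(X)$ is bounded on the
trace on $X$ of some open neighbourhood of this compact set in $\beta X$,
and that neighbourhood contains $U_n$ for large $n$.

Now let $X_0$ be a dense metrizable Baire subspace, with a fixed metric.
Choose successively families $\cG_n$ of nonempty open subsets of $U_0$
which are maximal with respect to the following conditions:
$\diam(U\cap X_0)<1/n$ for $U\in\cG_n$; the sets $\sigma_n(U)$
$(U\in\cG_n)$ are pairwise disjoint; and, if $n>1$, each member of $\cG_n$
lies in $\sigma_{n-1}(U)$ for some $U\in\cG_{n-1}$. By maximality and
induction, $\bigcup_{U\in\cG_n}\sigma_n(U)$ is dense in $U_0$. So some
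$x\in X_0$ lies in all these unions. Let $U_n\in\cG_n$ be the set with
$x\in\sigma_n(U_n)$. Disjointness gives $U_{n+1}\subseteq\sigma_n(U_n)$.
For large $n$, a given $f\in C(X)$ is bounded on $U_n\cap X_0$, and hence
on $U_n$.

\smallskip
For an open set $U\subseteq X$, let $I(U)$ be the space of bounded
$f\in C(X)$ with $\coz f\subseteq U$, and let $\|\cdot\|$ be the supremum
norm. Call $U$ \emph{tame} if there is $C>0$ such that
$\|\phi(f)\|\le C\|f\|$ for all $f\in I(U)$. For $n\ge1$ let $M_n(U)$ be
the set of those $k\in C(X)$ for which
\begin{equation}\label{E:M}
\coz\phi(k)\subseteq\{|\phi(f)|>n\}\quad\text{for some }f\in I(U)
\text{ with }\|f\|\le2^{-n}.
\end{equation}
For a fixed $f$, the functions $k$ satisfying \eqref{E:M} form a linear
space. If $U$ is not tame, then $\{|\phi(f)|>n\}$ is nonempty for some
such $f$. Since $\phi$ is onto, $M_n(U)$ then contains a nonzero function.

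\begin{step}\label{S:max}
If $k\in M_n(U)$ and $k\le0$ on $U$, then $k\le0$ on $X$. In particular, a
nonzero member of $M_n(U)$ does not vanish identically on $U$.
\end{step}

Let $f$ be as in \eqref{E:M}. Since $k^+f=0$, the function $\phi(k^+)$
vanishes on $\{|\phi(f)|>n\}$. Outside this set $\phi(k)=0$, that is,
$\phi(k^+)=\phi(k^-)$. As $\phi(k^+)\phi(k^-)=0$, the function $\phi(k^+)$
vanishes there as well. Hence $k^+=0$.

\begin{step}\label{S:tame}
Every nonempty open set $U_0\subseteq X$ contains a nonempty tame open
set.
\end{step}

Assume the contrary. Then $U_0$ has no isolated point $x$. For otherwise
$\phi$ would send the characteristic function of $\{x\}$ to an unbounded
function. So $M_1(\{x\})$ would contain a two-dimensional space, and
therefore a nonzero function vanishing at $x$, contrary to
Step~\ref{S:max}.

Let $n\ge1$ and let $U\subseteq U_0$ be nonempty and open. We claim that
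there are disjoint nonempty open sets $V,O\subseteq U$ and a function
$k\in M_n(V)$, bounded on $O$, such that
\begin{equation}\label{E:far}
\sup_U|k-r|\ge1\qquad(r\in M_n(O)).
\end{equation}

Suppose first that, for any two disjoint nonempty open sets
$V,O\subseteq U$, all members of $M_n(O)$ vanish on $V$. Take any such
pair. By Step~\ref{S:max}, some $k\in M_n(V)$ takes the value $1$ at a
point of $V$. This $k$ vanishes on $O$ and satisfies \eqref{E:far}.

In the opposite case there are disjoint open sets $V_1,O_1\subseteq U$, a
function $k_1\in M_n(V_1)$ and a point $z\in O_1$ with $k_1(z)\ne0$. Choose
disjoint nonempty open sets $V_2,O_2\subseteq O_1$ with $z\in O_2$, and a
nonzero $k_2\in M_n(V_2)$. Let $f_1,f_2$ correspond to $k_1,k_2$ as in
\eqref{E:M}, and put $V=V_1\cup V_2$. The functions $\phi(f_1)$ and
$\phi(f_2)$ have disjoint cozero sets. So $k_1,k_2$ are linearly
independent, and $f_1+f_2$ shows that their span lies in $M_n(V)$. This
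span contains a nonzero function vanishing at $z$, which by
Step~\ref{S:max} is nonzero at some $x\in V$. Hence the span contains a
function $k$ with $k(z)=-2$ and $k(x)=2$. Let $O\subseteq O_2$ be an open
neighbourhood of $z$ on which $-3<k<-1$. A function $r\in M_n(O)$
violating \eqref{E:far} would be negative on $O$ and positive at $x$. This
is impossible by Step~\ref{S:max}, and the claim is proved.

Apply Step~\ref{S:game} with $\sigma_n(U)=O$. We obtain sets $U_n$,
together with sets $V_n,O_n$ and functions $k_n$ as in the claim. Let
$f_n\in I(V_n)$ correspond to $k_n$ as in \eqref{E:M}. Since
$U_{n+1}\subseteq O_n$, the sets $V_n$ are pairwise disjoint. The
functions
\[
h_n=\sum_{j>n}f_j\qquad(n\ge0)
\]
are continuous, $\|h_n\|\le2^{-n}$, and $h_n\in I(O_n)$ for $n\ge1$. For
$j>n$ we have $(h_n-f_j)f_j=0$, so $\phi(h_n)=\phi(f_j)$ on
$\coz\phi(f_j)$. Consequently,
\begin{equation}\label{E:lf}
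\coz\phi(k_j)\subseteq\{|\phi(h_n)|>j\}\qquad(j>n\ge0).
\end{equation}
The case $n=0$ shows that the sets $\coz\phi(k_j)$ form a locally finite
family in $Y$.

Each $k_j$ is bounded on $U_n$ for $n>j$. Choose successively numbers
\[
c_n\ge n+\sup_{U_n}\Bigl|\sum_{j<n}c_jk_j\Bigr|.
\]
By local finiteness and surjectivity, there is $t\in C(X)$ with
$\phi(t)=\sum_jc_j\phi(k_j)$. By \eqref{E:lf}, the function
$r_n=t-\sum_{j\le n}c_jk_j$ belongs to $M_n(O_n)$, and so does $-r_n/c_n$.
Now \eqref{E:far} gives
\[
\sup_{U_n}|t|\ \ge\ \sup_{U_n}|c_nk_n+r_n|
-\sup_{U_n}\Bigl|\sum_{j<n}c_jk_j\Bigr|\ \ge\ n .
\]
Since the sets $U_n$ decrease, $t$ is unbounded on every one of them. This
contradicts Step~\ref{S:game}.

\begin{step}\label{S:mult}
We have $\phi(1)\phi(fg)=\phi(f)\phi(g)$ for all $f,g\in C(X)$.
\end{step}

Suppose that the open set $G\subseteq Y$ on which the two sides differ is
nonempty. Since $\phi$ is onto, there is $k\ne0$ with
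$\coz\phi(k)\subseteq G$. By Step~\ref{S:tame}, there is a nonempty tame
open set $U$ on which $f$, $g$ and $k$ are bounded and $|k|\ge\eta$ for
some $\eta>0$. Choose $u,v\in I(U)$ such that $v\ne0$, $0\le u\le1$ and
$u=1$ on $\coz v$. Choose $y\in Y$ with $\phi(v)(y)\ne0$, and put
$\mu(h)=\phi(h)(y)$. Since $(h-hu)v=0$, we have
\[
\mu(h)=\mu(hu)\qquad(h\in C(X)).
\]
As $U$ is tame, $\mu$ is therefore a bounded functional on the algebra
$C(\beta X)$ of bounded continuous functions. It is nonzero and
separating, so the support of its representing measure is a single point
$p\in\beta X$. Thus $\mu(h)=\mu(1)h(p)$ for bounded $h$, where
$\mu(1)\ne0$. Also $u(p)=1$, because $\mu(u)=\mu(1)$. The functions $fu$,
$gu$ and $ku$ are bounded, and we obtain
\[
\mu(1)\mu(fg)=\mu(1)\mu(fu\cdot gu)=\mu(fu)\mu(gu)=\mu(f)\mu(g).
\]
So $y\notin G$. On the other hand, $|ku|\ge\eta u$ gives
$\mu(k)=\mu(ku)\ne0$, and so $y\in G$. This contradiction proves the
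assertion.

\smallskip
Taking $f=g=\phi^{-1}(1)$ in Step~\ref{S:mult}, we see that $\phi(1)$ has
no zeros. Hence $f\mapsto\phi(f)/\phi(1)$ is an algebra isomorphism, and
$\phi$ is biseparating. For realcompact spaces, every algebra isomorphism
$C(X)\to C(Y)$ is composition with a homeomorphism
\cite[Chapters 8 and 10]{GJ}. This gives \eqref{E:form}.
\end{proof}

\begin{remark}
Our counterexamples need a large supply of independent coordinates on $X$,
and we do not know whether there are metrizable ones. For real scalars,
Theorem~\ref{T:pos} shows that a metrizable example $X$ could not be a
Baire space. For complex scalars the proof of Step~\ref{S:max} is not
available, and the natural test case is the square: is every separating
linear bijection of $C([0,1]^2,\C)$ onto some $C(Y,\C)$ biseparating?
\end{remark}

\end{document}
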